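\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Homeo}{\mathrm{Homeo}_+}

\title{Annulus leaves, shears and foliation detected slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A union of two knot manifolds carries a co-oriented taut foliation exactly when some rational slope of the common torus is CTF-detected on both sides. We give an elementary proof of this theorem of Boyer--Gordon--Hu and Lyu. It works by cutting and pasting the given foliation, and it needs no JSJ decomposition, sutured hierarchy or branched surface.
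\end{abstract}

\maketitle

\section{Introduction}

Slope detection, developed by Boyer--Clay~\cite{BC} and Boyer--Gordon--Hu~\cite{BGH}, is a way of studying the L-space conjecture one side of a torus at a time. We are concerned with its version for foliations. By a \textit{knot manifold} we mean a compact, connected, orientable, irreducible 3-manifold whose boundary is an incompressible torus.

\begin{defn}[\cite{BGH}, Definition 5.1]
A knot manifold $X$ \textit{detects} a slope in $\mathrm{P}H_1(\partial X;\mathbb{R})$ if some co-oriented taut foliation of $X$ is transverse to $\partial X$ and induces there a suspension foliation of that slope. The slope is then called \textit{CTF-detected}.
\end{defn}

Boyer, Gordon and Hu proved the ``if'' half of the following statement and conjectured the other half. Lyu proved their conjecture.

\begin{thm}[\cite{BGH}, Theorem 5.2; \cite{Lyu}, Theorem 1.3]\label{thm:main}
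Let $M=M_1\cup_T M_2$ be obtained by gluing two knot manifolds along their boundaries. Then $M$ has a co-oriented taut foliation if and only if some rational slope of $T$ is detected by both $M_1$ and $M_2$.
\end{thm}

Lyu's proof has three parts. Rational homology spheres are handled with the JSJ decomposition, repeated use of Gabai's existence theorem~\cite{Gab83}, and the analysis of Seifert pieces in~\cite{BC}. Manifolds with $b_1>0$ are handled with the sutured hierarchies of~\cite{Gab87}. Irrational slopes are removed with Li's laminar branched surfaces~\cite{Li02,Li03}. Massoni and Zung~\cite{MZ} have since shown, using contact structures, that irrational slopes of foliations transverse to a nonwandering flow are unstable.

The proof given here uses none of these results and does not distinguish cases by Betti number. Make $T$ transverse to a taut foliation of $M$. The first step is to find a slope detected on both sides. Only annulus leaves can prevent the restriction to $M_i$ from being taut, and we erase or reorient them inside a product neighbourhood. If both sides keep a circle leaf on $T$, its slope is detected by both. If $M_2$ loses all of its circle leaves, then its annuli can be copied into a collar of $M_1$, and $M_1$ detects every other slope.

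The second step makes the slope rational. For homological reasons, the invariant measure of an irrational boundary foliation cannot extend over a knot manifold. This failure gives a strip along which we can shear the foliation so that a boundary leaf closes up.

\begin{rem}
The cut-and-paste tools are classical. Lemma~\ref{lem:fill} is a form of the stack of saddles, and Lemma~\ref{lem:blowup} is Gabai's holonomy trick; see~\cite[\S2]{Gab92} and~\cite[Chapter 4]{Cal07}. Lemma~\ref{lem:fold} is a special case of~\cite[Lemma 2.4]{Lyu}, which builds on~\cite{Gab92}; compare also~\cite[Lemma 3.7]{Lyu11}. Reversing co-orientations on part of a manifold was used in~\cite{DR}. We prove these lemmas in the form we need. What we believe to be new is Lemmas~\ref{lem:erase} and~\ref{lem:copy} and the proof of Proposition~\ref{prop:irr}. We do not treat the multislope and strong detection statements of~\cite{Lyu}, which Theorem~\ref{thm:main} does not require.
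\end{rem}

All foliations are topological, co-oriented and transverse to the boundary, unless a part of the boundary is declared to be a leaf. By~\cite{Cal01} we may take them to have smooth leaves and a continuous tangent plane field. \textit{Taut} means that every leaf meets a closed transversal. A \textit{closed} leaf is a compact surface leaf without boundary. Throughout, $X$ is a knot manifold and $T=\partial X$.

\medskip
\textbf{Organisation of the paper.} Section~\ref{sec:2} produces a slope detected on both sides of $T$. Section~\ref{sec:3} perturbs irrational slopes and completes the proof of Theorem~\ref{thm:main}.

\section{Annulus leaves and Reeb annuli}\label{sec:2}

The goal of this section is the following statement.

\begin{prop}\label{prop:common}
If $M=M_1\cup_TM_2$ has a taut foliation, then some slope of $T$, possibly irrational, is detected by both $M_1$ and $M_2$.
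\end{prop}

\subsection{Preliminary lemmas}

Call a foliation of $X$ \textit{internally taut} if no nonempty sum of closed leaves vanishes in $H_2(X,\partial X)$. Here the leaves are oriented by the co-orientation, and repetitions are allowed. A closed transversal has positive intersection number with every leaf it meets, and $H_2(X)\to H_2(X,\partial X)$ is injective. So a taut foliation of $X$ is internally taut, and so is the restriction to $M_i$ of a taut foliation of $M$ transverse to $T$.

\begin{lem}\label{lem:deadend}
If a foliation $\F$ of $X$ is not taut, there is a compact region $D\subset X$ whose frontier $S$ is a nonempty union of compact leaves, all co-oriented into $D$. Each leaf of $S$ is closed or is an annulus. If $\F|_T$ is a suspension, each is closed. In particular, an internally taut foliation which is a suspension on $T$ is taut.
\end{lem}

\begin{proof}
The first sentence is the dead end theorem of Novikov and Goodman~\cite{Nov,Goo}. A transverse vector field tangent to $T$ shows that $\chi(D)=\chi(S)$. Also $2\chi(D)=\chi(\partial D)=\chi(S)$, because $D\cap T$ is a union of annuli or tori. So $\chi(S)=0$. No leaf is a sphere, by Reeb stability, and no leaf is a disk, since $T$ is incompressible. Hence $S$ consists of tori and annuli. No closed transversal crosses $S$, so $S$ misses $T$ when $\F|_T$ is a suspension.
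\end{proof}

We recall Kneser's description of foliations of a torus~\cite[Part A]{HH}. Such a foliation is either a suspension or has a positive even number of Reeb annuli. Suppose it has a circle leaf, and let $\alpha$ be the class of that leaf, with a chosen orientation.

A \textit{gap} is an annulus bounded by circle leaves and containing no others. It is either a Reeb annulus or a \textit{spiral} gap. Its closed transversals, oriented by the co-orientation, all represent one class $\epsilon\alpha$, and we call $\epsilon=\pm1$ its \textit{sense}. Up to isotopy rel boundary, a gap is $[0,1]\times S^1$ with its interior foliated by the level sets of $\theta+G(s)$ and co-oriented by $\epsilon(\theta+G)$. Here $G=\pm1/r$ near each end, where $r$ is the distance to that end. (Sliding along the spiralling leaves absorbs any reparametrisation of a boundary circle, and any twisting about it.) The sign of $G$ at an end is determined by $\epsilon$ and the co-orientation of that boundary circle.

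A \textit{wall} is a single circle leaf, or an annulus bounded by circle leaves and containing no Reeb annulus. It is determined by its holonomy along $\alpha$. This is a homeomorphism of a possibly degenerate interval, which we orient by the co-orientation. We write $u*v$ for the concatenation of two such homeomorphisms.

\begin{lem}\label{lem:fill}
Let $\Delta$ be a polygon whose sides are alternately labelled free and tangential. In $\Delta\times S^1$, suppose that the annuli over the free sides are foliated as gaps, all of the same sense, and that the annuli over the tangential sides are co-oriented compatibly with them. Then there is an extension to a foliation of $\Delta\times S^1$ in which the tangential annuli are leaves, and every other leaf is noncompact and meets every gap.

The same holds if an open disk is removed from the interior of $\Delta$. The foliation can then be made linear on the new boundary torus, with any slope other than that of $S^1$.
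\end{lem}

\begin{proof}
Put the gaps in the form above. By hypothesis, $G$ has the same sign at the two ends of each tangential side. Extend $G$ continuously over the complement of these sides, so that it is $\pm1/r$ near each of them, with $r$ the distance to the side. Use the level sets of $\theta+G$.

If there is a hole, take $G$ constant on its boundary and replace $G$ by $G+b\varphi$. Here $b\in\mathbb{R}$ is arbitrary, and $\varphi$ is a multivalued angle function around the hole which is constant along each free side.
\end{proof}

\begin{lem}\label{lem:blowup}
Let $\F$ be a taut foliation of $X$ and let $c$ be a circle leaf of $\F|_T$.
\begin{enumerate}
\item For every $h\in\Homeo[0,1]$, the leaf containing $c$ can be blown up to give a taut foliation in which $c$ becomes a wall with holonomy $h$. At most one other circle becomes a wall with holonomy $h^{\pm1}$. This circle, the sign, and the rest of the boundary foliation do not depend on $h$.
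\item For any interval homeomorphisms $u,u'$ and either sign, some $h$ is conjugate to $u*h^{\pm1}*u'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A blow-up replaces the leaf $L\supset c$ by $L\times[0,1]$, foliated according to any representation $\pi_1L\to\Homeo[0,1]$. It preserves tautness. If $L$ is noncompact, take a proper ray in $L$ starting on $c$. If $L$ is compact with a second boundary circle, take an arc from $c$ to that circle. In both cases send a loop to $h^n$, where $n$ is its intersection number with the ray or arc. In the remaining case $L$ is compact with $\partial L=c$, and has positive genus. Since $h$ is conjugate to $h^2$, it is a commutator, so it can be assigned to $c$.

(2) Put $u$ and $u'$ on the outer thirds of $[0,1]$, put $u^{\pm1}$ and $u'^{\pm1}$ on the outer thirds of the middle third, and continue indefinitely, omitting degenerate factors.
\end{proof}

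\begin{lem}\label{lem:fold}
If $X$ has a taut foliation with a circle leaf of slope $[\alpha]$ on $T$, then $X$ detects $[\alpha]$.
\end{lem}

\begin{proof}
We induct on the number of Reeb annuli. If there are none, we are done. Otherwise let $R,R'$ be consecutive Reeb annuli, let $V$ be the wall between them, and let $c$ be the circle of $\partial R$ on the side away from $V$. We may assume that the co-orientation points into $R$.

Let $e$ be the holonomy of a spiral gap with the same sense as $R'$. Apply Lemma~\ref{lem:blowup}(1) to $c$. The new holonomy $v(h)$ of $V$ is either independent of $h$ or of the form $u*h^{\pm1}*u'$. So we can choose $h$ conjugate to $e*v(h)$. Now $T$ contains, consecutively,
\[E,\quad V',\quad R,\quad V,\quad R',\]
where $E$ is a spiral gap with the same sense as $R'$, and $V'$ is a mirror copy of $V$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.75]
\fill[gray!25] (0,0) rectangle (1,2.6);
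\fill[gray!25] (9,0) rectangle (10,2.6);
\filldraw[fill=gray!25] (3,0) arc (180:0:2) -- (6,0) arc (0:180:1) -- cycle;
\draw (1,0)--(1,2.6) (9,0)--(9,2.6);
\draw[thick] (0,0)--(10,0) (0,2.6)--(10,2.6);
\node[below] at (2,0) {$E$}; \node[below] at (3.5,0) {$V'$};
\node[below] at (5,0) {$R$}; \node[below] at (6.5,0) {$V$};
\node[below] at (8,0) {$R'$};
\node at (5,0.4) {\small bigon}; \node at (2.3,2) {\small hexagon};
\end{tikzpicture}
\caption{The collar is this picture times $S^1$, with $X$ lying below.}\label{fig:fold}
\end{figure}

Attach a collar to $X$, as in Figure~\ref{fig:fold}. Over the part of $T$ outside these five pieces, give it the product foliation. Join $V'$ to $V$ by a copy of $[0,1]\times V$ arching over $R$. Two regions remain. One lies over a bigon with free side $R$. The other lies over a hexagon whose free sides are $E$, $R'$ and an annulus of the new boundary. Foliate that annulus as a spiral gap with the same sense as $R'$. This agrees with the co-orientations at its ends, since two Reeb annuli lie between them on $T$. Fill both regions by Lemma~\ref{lem:fill}.

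Every leaf of the result contains a leaf of the blown-up foliation, so the result is taut. Its boundary still has a circle leaf of slope $[\alpha]$, and has two fewer Reeb annuli.
\end{proof}

\subsection{Main proof}

Let $\F$ be a foliation of $X$ with Reeb annuli of slope $[\alpha]$ on $T$. We first organise its annulus leaves. By Haefliger's theorem the union of the compact leaves is closed~\cite{Hae}, and a compact leaf passing close enough to another is parallel to it. Near an annulus leaf, $\F$ is the product of $[0,1]$ with a foliated annulus. By compactness, the annulus leaves therefore lie in finitely many disjoint \textit{packets}
\[B_j=[0,1]\times W_j,\qquad B_j\cap T=\{0,1\}\times W_j,\]
where $W_j$ is a wall and the foliation is the product one. (Overlapping packets are merged. They cannot close up and fill $X$, because $T$ has a Reeb annulus.) We call $B_j$ \textit{separating} if its annulus leaves separate $X$.

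Just outside a packet the leaves spiral onto it. So the packets have disjoint product neighbourhoods
\[N_j=[0,1]\times F_j,\]
where $F_j\supset W_j$ is an annulus bounded by two closed transversals, with no circle leaf outside $W_j$. We call the two annuli $[0,1]\times\partial F_j$ the \textit{sides} of $N_j$.

\begin{lem}\label{lem:erase}
Let $\F$ be an internally taut foliation of $X$ with Reeb annuli of slope $[\alpha]$ on $T$. Then one of the following holds.
\begin{enumerate}
\item $X$ detects $[\alpha]$.
\item Every circle leaf of $\F|_T$ lies in a separating packet, and $X$ detects some slope other than $[\alpha]$.
\end{enumerate}
\end{lem}

\begin{proof}
The sides of $N_j$ are foliated by the segments $[0,1]\times\{\mathrm{pt}\}$. So we may replace the foliation of $F_j$ by any other one transverse to $\partial F_j$, provided we attend to co-orientations. Every leaf meeting $N_j$ reaches $T$, before and after the change, so the set of closed leaves stays the same.

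For each separating packet in turn, refoliate $F_j$ by arcs joining its two boundary circles. If the co-orientations on the two sides of $N_j$ now disagree, reverse the co-orientation on one side. This preserves internal tautness. Indeed, if an annulus splits $X$ into $X'$ and $X''$, then $H_2(X')\oplus H_2(X'')\to H_2(X,\partial X)$ is injective by Mayer--Vietoris.

For each non-separating packet, refoliate $F_j$ with one circle leaf onto which all other leaves spiral. Then $N_j$ contains a single annulus leaf $A_j$. By choosing the directions of the two spirals, we can give $A_j$ either co-orientation without changing anything outside $N_j$.

Choose these co-orientations one at a time, so that no nonempty sum of closed leaves and annuli $A_j$ vanishes in $H_2(X,\partial X)$. This is possible. If both choices for $A_j$ failed, we would have
\[\Sigma+m[A_j]=0=\Sigma'-m'[A_j]\]
with $m,m'>0$, where $\Sigma,\Sigma'$ are sums of closed leaves and earlier annuli. These sums are nonempty, since $[A_j]$ has infinite order. But then $m'\Sigma+m\Sigma'=0$, contrary to the earlier choices.

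Call the resulting foliation $\G$. The curves $\{0,1\}\times\partial F_j$ are closed transversals of $\G|_T$ of slope $[\alpha]$. Hence they are disjoint from all circle leaves of that slope.

Suppose that some circle leaf of $\F|_T$ is not in a separating packet. Then $\G|_T$ has a circle leaf of slope $[\alpha]$, so all its circle leaves have this slope. No compact leaf of $\G$ can then meet a side of any $N_j$. Thus the $A_j$ are the only annulus leaves of $\G$. By Lemma~\ref{lem:deadend} and our choice of co-orientations, $\G$ is taut. Lemma~\ref{lem:fold} gives (1).

Otherwise $\G|_T$ has no circle leaf of slope $[\alpha]$. It has no Reeb annulus of another slope either, since a closed transversal cannot cross a Reeb annulus. So it is a suspension of some slope other than $[\alpha]$, and $\G$ is taut by Lemma~\ref{lem:deadend}. This gives (2).
\end{proof}

\begin{lem}\label{lem:copy}
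Let $\F$ be a taut foliation of $M=M_1\cup_TM_2$, transverse to $T$, with Reeb annuli of slope $[\alpha]$ on $T$. If every circle leaf of $\F|_T$ lies in a separating packet of $\F|_{M_2}$, then $M_1$ detects every slope other than $[\alpha]$.
\end{lem}

\begin{proof}
Let $B_1,\dots,B_m$ be the packets in $M_2$, and put $Y=M_1\cup B_1\cup\dots\cup B_m$. Write $T=\partial\mathbb{D}\times S^1$, where $\mathbb{D}$ is a disk and the ends of the packets are unions of circle fibres.

The packets are disjoint and separate $M_2$, so their pairs of ends are unlinked in $\partial\mathbb{D}$. The boundary of a separating annulus is null-homologous in $T$. Hence the product structure of $B_j$ identifies its two ends by a map which preserves the class $\alpha$ and reverses the direction of $\partial\mathbb{D}$. Therefore $Y$ embeds in $M_1\cup(\mathbb{D}\times S^1)$, with the packets lying over disjoint bands in $\mathbb{D}$.

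These bands cut $\mathbb{D}$ into $m+1$ polygons, whose sides in $\partial\mathbb{D}$ carry gaps. Two gaps at opposite ends of a tangential side have the same sense, because they contain the two boundary circles of a side of some $N_j$. So Lemma~\ref{lem:fill} applies to every polygon. Remove a disk from one polygon, and prescribe any slope $[\beta]\ne[\alpha]$ there. We obtain a foliation $\G$ of a manifold $M_1'$, which is $M_1$ with a collar attached, and $\G$ is linear of slope $[\beta]$ on $\partial M_1'$.

Suppose $\G$ is not taut. Lemma~\ref{lem:deadend} gives a region $D\subset M_1'$ whose frontier consists of closed leaves. These lie in $Y$, so they are leaves of $\F$, and each component of $M_1'-Y$ is contained in $D$ or disjoint from it. The $m+1$ components of $M_1'-Y$ correspond to the $m+1$ components of $M-Y$, and corresponding components are attached to $Y$ along the same sides of the same gaps and annuli. Exchanging them turns $D$ into a region of $M$ with the same frontier. A positive transversal can enter this region but cannot leave it, which contradicts the tautness of $\F$.
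\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:common}]
By the Roussarie--Thurston theorem~\cite{Rou,Thu}, an incompressible torus in a tautly foliated closed 3-manifold is isotopic to a leaf or to a torus transverse to the foliation. (For foliations of our regularity see~\cite{BR} and~\cite{GY}.) A separating torus is not a leaf of a taut foliation. So we may take a taut foliation $\F$ of $M$ transverse to $T$. Its restrictions to $M_1$ and $M_2$ are internally taut.

If $\F|_T$ is a suspension, both restrictions are taut by Lemma~\ref{lem:deadend}, and we are done. Otherwise $\F|_T$ has Reeb annuli of some slope $[\alpha]$, and Lemma~\ref{lem:erase} applies to both sides. If (1) holds for both, take $[\alpha]$. If (2) holds for one side, say $M_2$, then $M_2$ detects some $[\beta]\neq[\alpha]$, and so does $M_1$ by Lemma~\ref{lem:copy}.
\end{proof}

\section{Shears and irrational detected slopes}\label{sec:3}

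It remains to pass from an irrational slope to a rational one.

\begin{prop}\label{prop:irr}
If a knot manifold $X$ detects an irrational slope, then it detects every slope in some neighbourhood of that slope.
\end{prop}

Let $\F$ be a taut foliation detecting the slope. Then $\F|_T$ is the suspension of the return map $f$ of a closed transversal $C\subset T$, and $f$ has irrational rotation number. Let $\mu$ be the $f$-invariant probability measure on $C$. It has no atoms, and we also regard it as a transverse measure for $\F|_T$. Fix a one-dimensional foliation $\Phi$ of $X$, transverse to $\F$ and tangent to $T$, with $C$ as a leaf.

\subsection{Shearing along strips}

A \textit{strip} is an embedded copy of $\sigma\times I$ in $X$, where $\sigma=[0,1]$ or $[0,\infty)$, with the following properties. Each $\sigma\times\{t\}$ lies in a leaf of $\F$, each $\{s\}\times I$ is a compact segment of $\Phi$, and the strip meets $T$ exactly in $\partial\sigma\times I\subset C$. Identify $I$ with $\{0\}\times I$. For a compact strip, put $J=\{1\}\times I$ and let $\phi:I\to J$ be the holonomy. For a noncompact strip, put $J=\varnothing$.

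To \textit{shear} by $k\in\Homeo(I)$ is to cut along the strip and reglue by $\mathrm{id}\times k$. Call the strip \textit{admissible} if this gives a foliation of $X$ for every $k$. Compact strips are admissible. The new return map of $C$ is $f\circ k'$, where
\[k'=k\ \text{ on } I,\qquad k'=\phi k^{-1}\phi^{-1}\ \text{ on } J,\qquad k'=\mathrm{id}\ \text{ elsewhere}.\]
Every leaf meeting the strip reaches $T$, before and after the shear, so the closed leaves do not change. By Lemma~\ref{lem:deadend}, the sheared foliation is taut.

\begin{lem}\label{lem:strip}
There is an admissible strip with $\mu(J)<\mu(I)$.
\end{lem}

\begin{proof}
Since the ends of a compact strip can be interchanged, we may assume that $\mu(J)=\mu(I)$ for every compact strip. A simple proper arc in a leaf, with endpoints on $C$, is the core of a compact strip. So its holonomy germ preserves $\mu$. Any leafwise path from $T$ to $T$ is homotopic in its leaf to a product of such arcs and of paths in $T$, as one sees by pushing its double points off one end. So the holonomy of every such path preserves $\mu$.

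Let $U$ be the open connected union of the leaves that meet $T$. We have shown that $\mu$ extends to a holonomy invariant measure $\nu$ on transversals in $U$, which is finite on compact ones. Let $\Lambda\subset U$ be its support.

The set $\Lambda$ is not compact. If it were, extending $\nu$ by zero would give a locally finite transverse invariant measure on $X$, and hence a class in $H^1(X;\mathbb{R})$. The periods of this class on $T$ are those of $\mu$, and have irrational ratio. But by duality the image of $H^1(X;\mathbb{R})\to H^1(T;\mathbb{R})$ is a line spanned by a rational class.

Now let $\widehat U$ be the completion of $U$ in its path metric, obtained by adding boundary leaves. We use Dippolito's decomposition (\cite{Dip}; see~\cite[\S5.2]{CC}). It says that $\widehat U$ is the union of a compact set and finitely many disjoint \textit{arms} $S\times[0,1]$. Here $S$ is a connected noncompact surface, $S\times\{0,1\}$ lies in the boundary leaves, and the interval fibres are segments of $\Phi$ whose lengths tend to zero at infinity. The arms miss $T$.

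In each of two cases we find an admissible noncompact strip whose core lies in $\Lambda$. Such a strip has $\mu(I)>0=\mu(J)$.

\smallskip
\textit{Case 1: $\Lambda$ meets an arm.} Follow a simple arc in a leaf of $\Lambda$ from $C$ until it first meets an arm $S\times[0,1]$. Continue along the lift of a proper simple ray in $S$. A thin strip about this ray is embedded. A shear along it refoliates the arm transversely to its fibres and keeps $S\times\{0,1\}$ as leaves. Since the fibres shrink at infinity, the result is a foliation of $X$.

\smallskip
\textit{Case 2: $\Lambda$ misses the arms.} As $\Lambda$ is closed in $U$ but not compact, it accumulates on a boundary leaf $L$ of $\widehat U$. Being saturated, it accumulates on every point of $L$. So $L$ also misses the arms, and is a closed surface.

Take a short transversal $[0,\varepsilon]$ with $0\in L$ and $(0,\varepsilon]\subset U$, and a point $t\in\Lambda$ on it very near $0$. The group $\pi_1L$ is generated by finitely many simple loops. If all their holonomies fixed $t$, the leaf through $t$ would be closed, whereas it meets $T$. So some simple loop $\gamma\subset L$ has holonomy $g$ with $g(t)<t$.

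A small neighbourhood of $t$ has positive measure, and its images under $g,g^2,\dots$ are disjoint. Since $\nu$ is finite on compact transversals in $U$, it follows that $g^n(t)\to0$. Thus, in the annulus of $\Phi$-segments over $\gamma$, the leaf through $t$ traces a ray spiralling onto $\gamma$.

Follow a simple arc in this leaf from $C$ until it first meets the spiral, and then follow the spiral. The arc avoids a neighbourhood of $L$, so a thin strip about the resulting ray is embedded. Near $L$, a shear along it reglues the annulus over $\gamma$ by a leaf-preserving homeomorphism which extends by the identity over $\gamma$. Hence the strip is admissible.
\end{proof}

\subsection{Closing a boundary leaf}

\begin{proof}[Proof of Proposition~\ref{prop:irr}]
Identify $C$ with $\mathbb{R}/\mathbb{Z}$, and lift $f$ to a map $F$ of $\mathbb{R}$, with translation number $\rho$. Integrating $\mu$ gives a continuous nondecreasing $\pi:\mathbb{R}\to\mathbb{R}$ with
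\[\pi(t+1)=\pi(t)+1,\qquad \pi\circ F=\pi+\rho.\]
Take a strip from Lemma~\ref{lem:strip}, and lift $I=[a,b]$ and $\phi$ to $\mathbb{R}$. On $I$, put $\psi=\pi\circ\phi-\pi$ if the strip is compact, and $\psi=-\pi$ otherwise. Then $\psi$ is continuous, $\psi+\pi$ is nondecreasing, and
\[\psi(a)-\psi(b)=\mu(I)-\mu(J)>0.\]

Choose a continued fraction convergent $p/q>\rho$ for which $\delta=p-q\rho$ satisfies $4\delta<\psi(a)-\psi(b)$. By the best approximation property, distinct points of
\[P=\{j\rho+n:\ 0\le j<q,\ n\in\mathbb{Z}\}\]
are more than $\delta$ apart. So there is a number $z$ with $\psi(b)<z<\psi(a)-\delta$ and $[z-\delta,z]\cap P=\varnothing$.

Let $y$ be the least point of $I$ with $\psi(y)=z$, and put $x=F^q(y)-p$. Then $\pi(x)=\pi(y)-\delta$, while $\pi(y)-\pi(a)\ge\psi(a)-\psi(y)>\delta$. Hence $a<x<y<b$, and so $\psi(x)>z$. This gives
\[\pi([x,y])=\pi(y)+[-\delta,0],\qquad \pi(\phi[x,y])\subset\pi(y)+[z-\delta,z],\]
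where the second formula concerns a compact strip only. For $0<j<q$ and $n\in\mathbb{Z}$, the number $\pi(F^j(y)+n)=\pi(y)+j\rho+n$ lies in neither set. So the points $F^j(y)+n$ avoid both $[x,y]$ and $\phi[x,y]$.

Choose $k\in\Homeo(I)$ with $k(x)=y$, supported so near $[x,y]$ that $k'$ fixes all of these points. Then
\[(F\circ k')^q(x)=F^q(y)=x+p,\]
so the sheared foliation has translation number $p/q$. The translation number varies continuously along an isotopy from $k$ to the identity. Hence $X$ detects the slopes corresponding to all of $[\rho,p/q]$. Reversing the orientation of $C$ replaces $\rho$ by $-\rho$, and gives an interval of detected slopes on the other side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $M$ has a taut foliation. By Proposition~\ref{prop:common}, both sides detect some slope. If it is irrational, then by Proposition~\ref{prop:irr} both detect a neighbourhood of it, and this contains a rational slope.

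The converse is~\cite[Theorem 5.2]{BGH}. We include a proof, since it follows at once from Lemma~\ref{lem:blowup}. Let $\F_1,\F_2$ detect the same rational slope, co-oriented so that their circle leaves on $T$ point the same way. Blow up $\F_i$ along a circle leaf, using a holonomy $h_i$. Its boundary foliation then consists of two walls, with holonomies $h_i$ and $v_i(h_i)$. Each $v_i(h)$ is either constant or of the form $u*h^{\pm1}*u'$, and so the same is true of $v_2(v_1(h))$. Choose $h_1$ conjugate to $v_2(v_1(h_1))$, and put $h_2=v_1(h_1)$.

Both boundary foliations now consist of two walls with holonomies $h_1$ and $h_2$, so they are isotopic. Gluing gives a foliation of $M$. Each of its leaves contains a leaf from one of the two taut foliations, so it is taut.
\end{proof}

\end{document}
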